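\documentclass[reqno,12pt]{amsart}

\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand\qbi[3]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{#3}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\m}{\mathbf{m}}
\DeclareMathOperator{\pdeg}{pdeg}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}

\numberwithin{equation}{section}

\title{A short proof of the propagation of algebraic independence to $q$-series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Adamczewski, Bell, Delaygue and Jouhet showed that algebraic independence passes
from power series satisfying Lucas-type congruences to their $q$-deformations.
We give a one-page proof of their theorem which treats all nonzero complex
numbers $q$ at once. It consists of one reduction to a finite field and one
extraction of coefficients, and it needs neither a Kolchin-like criterion nor
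the $S$-unit theorem.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec: intro}

Lucas' theorem on binomial coefficients~\cite{Lu} implies that, modulo any prime
number $p$, the series
$$
G_r(x):=\sum_{n=0}^\infty\binom{2n}{n}^r x^n
$$
is the product of $G_r(x^p)$ and a polynomial of degree less than $p$.
Sharif and Woodcock~\cite{SW} deduced from this that $G_r$ is transcendental for
$r\geq 2$. Adamczewski and Bell~\cite{AB}, and then Adamczewski, Bell and
Delaygue~\cite{ABD}, turned such congruences into a method for proving algebraic
independence, which applies in particular to the following class of series.

\begin{defn}\label{def: L}
Let $\x=(x_1,\dots,x_d)$. A series $g\in\mathbb Z[[\x]]$ with $g(\mathbf 0)=1$
belongs to $\mathfrak L_d$ if, for each prime number $p$, one can find an integer
$k\geq 1$ and a polynomial $L\in\mathbb Z[\x]$ such that:

{\rm(i)} $g(\x)\equiv L(\x)\,g(\x^{p^k}) \mod p\mathbb Z[[\x]]$;

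{\rm(ii)} $L$ has degree at most $p^k-1$ in each variable.
\end{defn}

Gaussian binomial coefficients obey a version of Lucas' theorem in which $p$ is
replaced by the $b$th cyclotomic polynomial $\phi_b(q)$, for any $b\geq1$
(see~\cite{Fr,Sa}). As a result, the series
$$
F_r(q;x):=\sum_{n=0}^\infty\qbi{2n}{n}{q}^r x^n
$$
is congruent modulo $\phi_b(q)$ to a polynomial multiple of $G_r(x^b)$. This is
the model for the next definition, which is due to Adamczewski, Bell, Delaygue
and Jouhet~\cite{ABDJ}. Throughout, $\mathbb Z[q]$ is the subring of $\mathbb C$
generated by the number $q$.

\begin{defn}\label{def: D}
Let $q$ be a nonzero complex number and let $g\in\mathfrak L_d$. A nonzero series
$f\in\mathbb Z[q][[\x]]$ belongs to $\mathcal D(q;g)$ if, for each integer
$b\geq1$, one can find a polynomial $A\in\mathbb Z[q][\x]$ such that
$$
f(\x)\equiv A(\x)\,g(\x^b)\mod \phi_b(q)\mathbb Z[q][[\x]].
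$$
\end{defn}

No bound is imposed on the degree of $A$. The purpose of this note is to give a
short and complete proof of the main theorem of~\cite{ABDJ}.

\begin{thm}[{\cite[Theorem 1.3]{ABDJ}}]\label{thm: main}
Let $q$ be a nonzero complex number and, for $1\leq i\leq n$, let
$g_i\in\mathfrak L_d$ and $f_i\in\mathcal D(q;g_i)$. If $g_1,\dots,g_n$ are
algebraically independent over $\mathbb C(\x)$, then so are $f_1,\dots,f_n$.
\end{thm}

For instance, the series $G_r$, $r\geq2$, are algebraically independent over
$\mathbb C(x)$ by~\cite{AB,ABD}, so the same holds for the series $F_r(q;x)$,
$r\geq 2$, whenever $q\neq0$. Applications to $q$-analogs of the Ap\'ery and
Franel numbers are given in~\cite{ABDJ}, and related congruences for solutions of
$q$-difference equations are studied in~\cite{VM2}.

The only earlier proof we know of is the one sketched in
\cite[Section~4]{ABDJ} for algebraic $q$; the transcendental case is left aside
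there. It first requires infinitely many prime ideals dividing suitable values
$\phi_b(q)$, which come from the $S$-unit theorem when $q$ is not a root of
unity. Modulo each of them, the Kolchin-like result
\cite[Proposition~4.3]{ABD} converts a relation among the $f_i$ into a
multiplicative relation. A lemma on rational functions then removes the
substitution $\x\mapsto\x^b$, the pigeonhole principle makes the exponents
independent of the ideal, and the relation is lifted to characteristic zero.

We keep from~\cite{ABDJ} the idea of reducing modulo a maximal ideal containing
some $\phi_b(q)$, and we replace the steps above by two observations.

The first is that the ideal should be chosen before $b$. A nonzero element of a
finite field is a root of unity, hence a root of some $\phi_b$. Any finite
residue field in which $q$ does not vanish therefore supplies a suitable $b$,
whether $q$ is algebraic or not.

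The second is that the resulting relation among the $g_i(\x^b)$ can be shortened
directly. Its coefficients have uncontrolled degree. Iterating the Lucas
congruence rewrites it as a relation among the $g_i(\x^N)$, with $N$ as large as
we like and coefficients of degree $O(N)$. Keeping one residue class of exponents
modulo $N$ then divides all degrees by $N$. The final bound is known before the
ideal is chosen, so a single ideal suffices.

The tools themselves are classical. Passing from $\mathbb C$ to a finite field
through a finitely generated ring is the technique surveyed by Serre~\cite{Se}.
Lowering degrees by extracting residue classes of exponents is the mechanism
behind Christol's theorem~\cite{Ch,CKMR}. The iteration of the Lucas congruence,
and the comparison of linear independence before and after reduction, already
occur in \cite[Section~3 and Lemma~4.4]{ABD}. What we contribute is the way of
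combining them.

The proof also keeps track of the monomials occurring in a relation
(see Section~\ref{sec: notation} for the notation).

\begin{prop}\label{prop: support}
Let $q$ be a nonzero complex number and, for $1\leq i\leq n$, let
$g_i\in\mathfrak L_d$ and $f_i\in\mathcal D(q;g_i)$. Let $\kappa\in\mathbb N$ and
let $M$ be a set of vectors $\m\in\mathbb N^n$ with $|\m|\leq\kappa$. If the series
$\mathbf f^{\m}$, $\m\in M$, are linearly dependent over $\mathbb C(\x)$, then
$\sum_{\m\in M}C_\m\,\mathbf g^{\m}=0$ for some polynomials $C_\m\in\mathbb Z[\x]$,
not all zero, of degree at most $\kappa$ in each variable.
\end{prop}

In particular, linear independence over $\mathbb C(\x)$ passes from the $g_i$ to
the $f_i$ as well. Degree bounds for the multiplicative relations produced by the
Kolchin-like method can be found in \cite[Section~4]{ABD}.

Section~\ref{sec: notation} collects the notation and the two standard facts that
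we use. Section~\ref{sec: examples} contains two examples concerning the
hypotheses and is not needed for the proof, which occupies
Section~\ref{sec: proof}. Statement numbers in~\cite{ABD,ABDJ} refer to the arXiv
versions.

\section{Background and notations}\label{sec: notation}

For $b\geq1$ we write $\x^b=(x_1^b,\dots,x_d^b)$, and for $\mathbf a\in\mathbb N^d$
we write $\x^{\mathbf a}=x_1^{a_1}\cdots x_d^{a_d}$. Likewise, given
$\m\in\mathbb N^n$ and series $f_1,\dots,f_n$, we put
$\mathbf f^{\m}=f_1^{m_1}\cdots f_n^{m_n}$ and $|\m|=m_1+\cdots+m_n$. The largest
partial degree of a polynomial $P$ in $x_1,\dots,x_d$ is denoted by $\pdeg P$,
with $\pdeg 0=-\infty$.

\medskip

{\it Cartier operators.} Let $F$ be a field and $N$ a positive integer. For
$\mathbf r\in\{0,\dots,N-1\}^d$, define an $F$-linear operator on $F[[\x]]$ by
$$
\Lambda_{N,\mathbf r}\Big(\sum_{\mathbf a\in\mathbb N^d}
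u(\mathbf a)\x^{\mathbf a}\Big)
:=\sum_{\mathbf a\in\mathbb N^d}u(N\mathbf a+\mathbf r)\x^{\mathbf a}.
$$
If $V$ is a nonzero polynomial, then $\Lambda_{N,\mathbf r}(V)\neq0$ for some
$\mathbf r$. Comparing coefficients shows that, for all $V\in F[\x]$ and
$h\in F[[\x]]$,
\begin{equation}\label{eq: Cartier}
\Lambda_{N,\mathbf r}\big(V(\x)\,h(\x^N)\big)=\Lambda_{N,\mathbf r}(V)\,h(\x)
\qquad\text{and}\qquad
\pdeg\Lambda_{N,\mathbf r}(V)\leq\frac{\pdeg V}{N}.
\end{equation}
Here $N$ need not be a power of the characteristic.

\medskip

{\it Finitely generated rings.} The quotient $F$ of a finitely generated
commutative ring by a maximal ideal is a finite field. This is a textbook form of
the Nullstellensatz (see \cite[Section~1]{Se}), and we recall the reason. By
Zariski's lemma \cite[Proposition~7.9]{AM}, a field which is finitely generated
as an algebra over a subfield is a finite extension of it. Thus $F$ has finite
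degree over its prime field. If that prime field were $\mathbb Q$, the finitely
many generators of the ring $F$, and hence all its elements, would be integral
over $\mathbb Z[1/s]$ for some integer $s\geq1$. This fails for $1/\ell$ when
$\ell$ is a prime not dividing $s$.

\section{Some examples concerning the hypotheses}\label{sec: examples}

{\it The degree condition.} Theorem~\ref{thm: main} becomes false if the bound
$p^k-1$ in Definition~\ref{def: L} is relaxed to $p^{2k}$, which is the order of
growth allowed in the classes $\mathcal L^2(\mathcal S)$ of~\cite{VM1}. Put
$$
h(x):=\sum_{j=0}^\infty j!\,x^j,\qquad
h_N(x):=\sum_{j=0}^{N-1} j!\,x^j,\qquad
g:=1/h\in1+x\mathbb Z[[x]],
$$
so that $h\equiv h_N$ modulo $N$ for every $N\geq1$. Since $h$ has radius of
convergence zero, $g$ is transcendental over $\mathbb C(x)$. For each prime $p$,
we have $g=h^{p-1}g^p\equiv h_p^{p-1}g(x^p)$ modulo $p$. Thus (i) holds with $k=1$
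and a polynomial of degree $(p-1)^2$. Now take $q=2$. For each $b\geq1$, the
number $N=\phi_b(2)$ is a positive integer and $1\equiv h_N(x^b)g(x^b)$ modulo
$N$. Hence the constant series $f=1$ satisfies all the congruences of
Definition~\ref{def: D}.

\medskip

{\it Composite values of $b$.} The integer $b$ produced by our proof need not be
prime, and this freedom is useful. For $q=\sqrt{-1}$ and $b$ an odd prime,
$\phi_b(q)$ equals $1$ or $q$, so the corresponding congruence carries no
information. For this $q$, the requirement in \cite[Proposition~4.2]{ABDJ} that
$b$ be prime has to be dropped. This is harmless, as Definition~\ref{def: D}
covers every $b\geq 1$.

\section{Proof of Theorem~\ref{thm: main}}\label{sec: proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Suppose that $f_1,\dots,f_n$ are algebraically dependent over $\mathbb C(\x)$.
Then
\begin{equation}\label{eq: relation}
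\sum_{\m\in M}P_\m(\x)\,\mathbf f^{\m}(\x)=0
\end{equation}
for some finite nonempty set $M\subset\mathbb N^n$ and nonzero polynomials
$P_\m\in\mathbb C[\x]$. Fix an integer $\kappa$ such that $|\m|\leq\kappa$ for all
$\m\in M$. As the $g_i$ are algebraically independent over $\mathbb C(\x)$, the
finitely many series
\begin{equation}\label{eq: family}
\x^{\mathbf a}\,\mathbf g^{\m}(\x),\qquad
\mathbf a\in\{0,\dots,\kappa\}^d,\quad \m\in M,
\end{equation}
are linearly independent over $\mathbb Q$. The integer matrix whose rows list
their coefficients therefore has a nonzero minor $\delta$ involving all the rows.

\medskip

{\it Reduction to a finite field.} Let $c\neq0$ be the product of $q$, of
$\delta$, and of one nonzero coefficient from each $P_\m$ and each $f_i$. Let $R$
be the subring of $\mathbb C$ generated by $q$, by $1/c$ and by the coefficients
of the $P_\m$. It contains $\mathbb Z[q]$, and hence all the coefficients of the
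$f_i$. The quotient of $R$ by any maximal ideal is a finite field $F$, say of
characteristic $p$. From now on we work over $F$, keeping the same letters for
the reductions.

Each factor of $c$ is a unit of $R$. So, over $F$, none of $q$, $P_\m$, $f_i$
vanishes, and the series~\eqref{eq: family} are still linearly independent.
Moreover, with $t=\#F-1$, we have $\prod_{b\mid t}\phi_b(q)=q^t-1=0$ in $F$. Fix
$b\geq1$ such that $\phi_b(q)=0$ in $F$. Definition~\ref{def: D} now gives
$f_i(\x)=A_i(\x)g_i(\x^b)$ with $A_i\in F[\x]$, and $A_i\neq0$ because
$f_i\neq0$. Thus~\eqref{eq: relation} becomes
\begin{equation}\label{eq: reduced}
\sum_{\m\in M}U_\m(\x)\,\mathbf g^{\m}(\x^b)=0,
\qquad\text{where } U_\m:=P_\m\,\mathbf A^{\m}\neq0 .
\end{equation}

\medskip

{\it Lowering the degrees.} Let $k_i$ and $L_i$ be attached to $g_i$ and $p$ by
Definition~\ref{def: L}. Choose a common multiple $k$ of $k_1,\dots,k_n$ so large
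that $\pdeg U_\m<p^k$ for all $\m\in M$. Applying~(i) $k/k_i$ times, we get
$$
g_i(\x)=B_i(\x)\,g_i(\x^{p^k}),\qquad\text{where }
B_i(\x):=\prod_{0\leq j<k/k_i}L_i(\x^{p^{jk_i}}).
$$
We have $B_i\neq0$ since $g_i(\mathbf 0)=1$, and (ii) gives
$\pdeg B_i\leq(p^{k_i}-1)\sum_{0\leq j<k/k_i}p^{jk_i}=p^k-1$. With $N:=bp^k$,
Equation~\eqref{eq: reduced} reads
$$
\sum_{\m\in M}V_\m(\x)\,\mathbf g^{\m}(\x^N)=0,
\qquad\text{where } V_\m(\x):=U_\m(\x)\,\mathbf B^{\m}(\x^b)\neq0,
$$
and $\pdeg V_\m<p^k+\kappa bp^k\leq(\kappa+1)N$. Choose $\mathbf r$ such that the
polynomials $\Lambda_{N,\mathbf r}(V_\m)$ are not all zero, and apply
$\Lambda_{N,\mathbf r}$ to the last equation. By~\eqref{eq: Cartier},
$$
\sum_{\m\in M}\Lambda_{N,\mathbf r}(V_\m)\,\mathbf g^{\m}(\x)=0
\qquad\text{and}\qquad
\pdeg\Lambda_{N,\mathbf r}(V_\m)\leq\kappa .
$$
This is a nontrivial linear relation over $F$ among the
series~\eqref{eq: family}, a contradiction.
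\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: support}]
After clearing denominators and shrinking $M$, we have a relation of the
form~\eqref{eq: relation}. The proof above used the algebraic independence of the
$g_i$ only to know that the series~\eqref{eq: family} are linearly independent
over $\mathbb Q$, and it derived a contradiction from this. These series are
therefore linearly dependent over $\mathbb Q$, and so over $\mathbb Z$.
\end{proof}

\end{document}
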